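# Sorting by score: a short proof of the structure theorem for Δ(1,2,2)-free tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, LaGrange, Rundström, Sadhukhan and Spirkl proved that every Δ(1,2,2)-free tournament has a backedge graph whose components are monotone paths or copies of three small ordered graphs. Their proof is an induction with a long case analysis. We give a short direct proof: it suffices to sort the vertices by out-degree and break ties suitably. We also deduce the decomposition and construction forms of the theorem.

## 1. Introduction

All tournaments are finite. An arc $uv$ is also written $u\to v$, and $A\Rightarrow B$ means that $a\to b$ for all $a\in A$ and $b\in B$. The *score* $s(v)$ is the out-degree of $v$. A vertex outside a set $F$ is *mixed* on $F$ if it has both an in-neighbour and an out-neighbour in $F$. The set $F$ is *homogeneous* if no vertex is mixed on it.

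The tournament $\Delta=\Delta(1,2,2)$ has five vertices, with
$$x\Rightarrow\{y,y'\}\Rightarrow\{z,z'\}\Rightarrow x .$$
We call $x$ its *centre*. A tournament is *$\Delta$-free* if no subtournament is isomorphic to $\Delta$.

Given an ordering of the vertices, an arc $uv$ is a *backedge* if $v$ precedes $u$. The *backedge graph* is the ordered undirected graph formed by all the vertices and the backedges. A *monotone path* is a path, possibly with one vertex, that visits its vertices in increasing order.

There are three *basic* tournaments:

- $T_5$ has vertex set $\mathbb Z_5$, and $i\to j$ when $j-i\in\{1,2\}$.
- $P_7$ has vertex set $\mathbb Z_7$, and $i\to j$ when $j-i\in\{1,2,4\}$.
- $P_7^-$ is $P_7$ with the vertex $0$ deleted.

The *flocks* of a basic tournament are its classes of vertices of equal out-degree. Thus $T_5$ and $P_7$ each form a single flock. The tournament $P_7^-$ has an *upper* flock $\{1,2,4\}$, of out-degree 3, and a *lower* flock $\{3,5,6\}$, of out-degree 2. Both are cyclic triangles, and the arcs from the lower to the upper flock form the perfect matching $6\to1$, $5\to2$, $3\to4$. Every flock induces a regular, strongly connected tournament.

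The ordered graphs $H_5,H_6,H_7$ are the following backedge graphs.

| Graph | Tournament | Ordering $(v_1,v_2,\dots)$ | Edges |
|---|---|---|---|
| $H_5$ | $T_5$ | $(0,1,3,2,4)$ | $v_1v_3,\ v_1v_5,\ v_2v_5,\ v_3v_4$ |
| $H_6$ | $P_7^-$ | $(1,4,2,3,5,6)$ | $v_1v_2,\ v_1v_6,\ v_2v_3,\ v_2v_4,\ v_3v_5,\ v_4v_6$ |
| $H_7$ | $P_7$ | $(1,4,2,3,5,6,0)$ | those of $H_6$, and $v_1v_7,\ v_2v_7,\ v_3v_7$ |

Apart from its last sentence, the following is the main theorem of Kim, LaGrange, Rundström, Sadhukhan and Spirkl [1, Theorem 1.1], in the form they call the strongest.

**Theorem 1.** *Every $\Delta$-free tournament has an ordering in which each component of the backedge graph is a monotone path or is isomorphic, as an ordered graph, to $H_5$, $H_6$ or $H_7$. Each $H_5$ or $H_7$ component, and each flock of each $H_6$ component, consists of consecutive vertices. Moreover, the ordering can be chosen with non-increasing scores.*

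*A misprint.* In the arXiv text of [1], the last three edges of $H_7$ are printed as $v_1v_7,v_3v_7,v_4v_7$, although $H_7$ is stated to be a backedge graph of $P_7$. These edges give $v_2$ out-degree 4. The table gives the only extension of $H_6$ by a last vertex that represents $P_7$. The correction is necessary: with the printed edges all permitted components are bipartite, whereas $P_7$ has no transitive subtournament on four vertices.

### Previous proofs

The proof in [1] has three stages.

1. Section 3 there describes how a basic subtournament attaches to the other vertices.
2. Sections 4 and 5 treat tournaments with no basic subtournament. They delete a vertex, order the rest by induction, reinsert the vertex and repair the ordering. This takes a reshuffling lemma and more than a dozen cases and subcases.
3. Section 6 uses three further inductive reorderings to accommodate the basic subtournaments.

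More recently, Rundström, Spirkl, Vitorino and Xing [2] determined the thirteen minimal tournaments that have no backedge graph consisting of monotone paths. Their argument first classifies the minimal tournaments of minimum in-degree at least two. All thirteen except $T_5$ and $P_7^-$ contain $\Delta$, so their theorem gives another route to stage 2. It does not replace stages 1 and 3. I know of no other proof of Theorem 1.

### What is new

The contribution is the proof, together with the last sentence of Theorem 1. We specify the ordering at the outset, and use no induction and no list of obstructions. The hypothesis of $\Delta$-freeness is used only once, in Lemma 2. Stage 2 is replaced by the three short lemmas of Section 2, which contain one split into two cases. Stage 3 disappears, because sorting by score already puts the basic subtournaments in the right places.

Section 4 derives the other two forms of the theorem [1, Theorems 1.2 and 2.1], and shows that the construction produces only $\Delta$-free tournaments. No result from the literature is assumed.

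Several ingredients have precedents. Sorting by degree is an established tool for width parameters of tournaments [3, 4]. Identity (1) below is standard; see [5, Lemma 4.3], from which I take the word "witness". The tie-breaking argument is a local exchange of the kind used for median orders [6]. The two configurations in Lemma 3 also arise in the reshuffling lemma [1, Lemma 4.4]. The statement of Lemma 5 is from [1, Section 3], and is given a shorter proof here.

## 2. The backedges of a score ordering

In Sections 2 and 3, $T$ is a $\Delta$-free tournament and scores are taken in $T$. A *basic set* is a set of vertices inducing a basic tournament. Reversing all arcs preserves $\Delta$ up to isomorphism. It also preserves each basic tournament, via $i\mapsto -i$.

Let $uv$ be an arc. A vertex $w$ is

- a *bypass* of $uv$ if $u\to w\to v$;
- a *witness* of $uv$ if $v\to w\to u$.

Write $B(uv)$ and $W(uv)$ for the sets of bypasses and witnesses. Common out-neighbours of $u$ and $v$ contribute equally to their scores, so in every tournament
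$$s(u)-s(v)=1+|B(uv)|-|W(uv)|. \tag{1}$$

Call an arc *direct* if it has no bypass. No two direct arcs have the same tail: if $u\Rightarrow\{v,v'\}$ and $v\to v'$, then $v$ is a bypass of $uv'$. Likewise, no two have the same head. So in any ordering, direct backedges join each vertex to at most one earlier vertex and at most one later vertex. Hence
$$\text{the direct backedges form vertex-disjoint monotone paths.} \tag{2}$$

Our aim is therefore to make the backedges direct.

**Lemma 2.** *Suppose that the arc $uv$ has a bypass $b$. Then $b$ has at most one out-neighbour and at most one in-neighbour in $W(uv)$. Consequently $|W(uv)|\le2$ and $s(u)\ge s(v)$.*

*Proof.* Let $w,w'$ be distinct witnesses. If $b\Rightarrow\{w,w'\}$, then $u\Rightarrow\{b,v\}\Rightarrow\{w,w'\}\Rightarrow u$. If $\{w,w'\}\Rightarrow b$, then $v\Rightarrow\{w,w'\}\Rightarrow\{u,b\}\Rightarrow v$. Both are copies of $\Delta$. Thus $|W(uv)|\le 2$, and (1) gives $s(u)\ge s(v)$. ∎

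So when the vertices are sorted by non-increasing score, every backedge between different scores is direct. It remains to understand ties.

**Lemma 3.** *Let $Q$ be a cyclic triangle whose vertices have equal scores. If some vertex is mixed on $Q$, then $Q$ is contained in a basic set.*

*Proof.* Write $Q$ as $a_0\to a_1\to a_2\to a_0$, with indices modulo 3. Among the vertices outside $Q$, let $Y_i$ consist of those whose only out-neighbour in $Q$ is $a_i$. Let $Z_i$ consist of those whose only in-neighbour in $Q$ is $a_i$. These six sets partition the mixed vertices.

The number of mixed out-neighbours of $a_i$ is $\sum_j|Y_j|-|Y_i|+|Z_i|$. Since the three scores are equal, $|Y_i|-|Z_i|$ does not depend on $i$. Reversing all arcs if necessary, we may assume that $|Y_i|\ge|Z_i|$ for all $i$.

Suppose some $Z_i$ is nonempty, say $z\in Z_0$, and choose $y\in Y_0$. The arc $a_0a_1$ has bypass $z$ and witnesses $a_2,y$. Since $z\to a_2$, Lemma 2 gives $y\to z$. Now $(a_0,z,a_1,a_2,y)\mapsto(0,1,2,3,4)$ is an isomorphism onto $T_5$.

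Otherwise the sets $Y_i$ have the same nonzero size. Choose $y_i\in Y_i$ for each $i$. The arc $a_ia_{i+1}$ has bypass $y_{i+1}$ and witnesses $a_{i+2},y_i$. Since $a_{i+2}\to y_{i+1}$, Lemma 2 gives $y_{i+1}\to y_i$. Now $(a_0,a_1,a_2,y_0,y_1,y_2)\mapsto(1,2,4,6,5,3)$ is an isomorphism onto $P_7^-$. ∎

**The ordering.** Let $\sigma$ be an ordering of $T$ with non-increasing scores and, subject to this, with as few backedges as possible.

**Lemma 4.** *Every backedge of $\sigma$ is direct or has both ends in one basic set.*

*Proof.* Let $uv$ be a backedge with a bypass $b$. Since $v$ precedes $u$, we have $s(v)\ge s(u)$, and Lemma 2 gives equality. So $u$, $v$ and all vertices between them have the same score.

Suppose no vertex between $v$ and $u$ is a witness of $uv$. Then each such vertex is joined to $\{u,v\}$ by at least one backedge, and hence by at most one after $u$ and $v$ are exchanged. The exchange also removes the backedge $uv$, and affects no other arcs. This contradicts the choice of $\sigma$.

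Hence $uv$ lies in a cyclic triangle whose vertices have equal scores. The vertex $b$ is mixed on this triangle, so Lemma 3 applies. ∎

If $T$ has no basic set, then (2) and Lemma 4 already prove Theorem 1.

## 3. The basic sets, and the proof of Theorem 1

**Lemma 5.** *No vertex outside a basic set $X$ is mixed on a flock of $X$.*

*Proof.* Call an arc $uv$ inside $X$ *full* if it has a bypass and two witnesses in $X$. By Lemma 2, a full arc has no witness outside $X$. Thus, for $x\notin X$, if $v\to x$ then $u\to x$. It therefore suffices to find, in each flock, a spanning directed cycle of full arcs. Such a cycle is the orbit of the listed arc under the listed automorphism.

| Flock | Arc | Bypass | Witnesses | Automorphism |
|---|---|---|---|---|
| $T_5$ | $0\to2$ | $1$ | $3,4$ | $i\mapsto i+1$ |
| $P_7$ | $1\to2$ | $5$ | $4,6$ | $i\mapsto i+1$ |
| upper flock of $P_7^-$ | $1\to2$ | $5$ | $4,6$ | $i\mapsto 2i$ |

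The lower flock of $P_7^-$ follows by reversing all arcs. ∎

A *block* is a basic set that is maximal under inclusion.

**Lemma 6.**

*(a) The score is constant on each flock of a block. If the block has two flocks, the upper one has the larger score.*

*(b) Distinct blocks are disjoint.*

*Proof.* (a) The first assertion follows from Lemma 5. Let $X$ be a block with upper flock $U$ and lower flock $L$. No vertex $x\notin X$ satisfies $L\Rightarrow x\Rightarrow U$, since $X\cup\{x\}$ would then induce $P_7$. So, by Lemma 5, $L\Rightarrow x$ implies $U\Rightarrow x$. Inside $X$, the out-degrees are 3 on $U$ and 2 on $L$. This proves (a).

(b) Suppose that a flock $F$ of a block $X$ meets a flock $F'$ of a block $X'$. By (a), all vertices of $F\cup F'$ have the same score, and $F'\setminus F$ is disjoint from $X$.

Suppose $F'\not\subseteq F$. Since $T[F']$ is strongly connected, it has an arc $uv$ with $u\notin F$ and $v\in F$. Since $T[F']$ is regular, (1) applied to $T[F']$ shows that $uv$ has a witness $w\in F'$. Lemma 5 gives $u\Rightarrow F$. As $w\to u$, we have $w\notin F$, and then Lemma 5 gives $F\Rightarrow w$.

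Every vertex of $F$ is now a witness of $wu$, so this arc has at least three witnesses. Since $s(w)=s(u)$, it also has a bypass, by (1). This contradicts Lemma 2.

Hence $F'\subseteq F$, and by symmetry $F=F'$. By Lemma 5 and the description of $P_7^-$, a block consists of any one of its flocks together with the vertices mixed on that flock. Therefore $X=X'$. ∎

**Proof of Theorem 1.** Use the ordering $\sigma$, and let $X$ be a block.

*No backedge has exactly one end in $X$.* By Lemmas 4 and 6(b), such a backedge would be direct. But if an arc $uv$ has $u\notin X$ and $v$ in a flock $F$ of $X$, then $u\Rightarrow F$ by Lemma 5. Any in-neighbour of $v$ in $F$ is then a bypass of $uv$. Symmetrically, no arc leaving $X$ is direct.

Thus each block is a union of components of the backedge graph. The edges of all other components are direct by Lemma 4, so those components are monotone paths by (2).

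*Each flock $F$ of $X$ is an interval of $\sigma$.* Suppose that $x\notin F$ lies between two vertices of $F$. Then $x$ has the same score as they do, so $x\notin X$ by Lemma 6(a). No backedge joins $x$ to $X$, so $x$ is mixed on $F$. This contradicts Lemma 5.

By Lemma 6(a), in a block with two flocks the upper flock comes first. Finally, permute the vertices within the flocks so that each block is ordered as in the table in Section 1. The flocks are disjoint intervals of constant score, so this changes only backedges inside flocks and keeps the scores non-increasing. Each block now induces $H_5$, $H_6$ or $H_7$. These graphs are connected, so each block is a single component. ∎

## 4. The decomposition and the construction

The decomposition form [1, Theorem 1.2] can be read off from Theorem 1. If all components are monotone paths, then $T$ arises from a transitive tournament by reversing vertex-disjoint directed paths. An $H_5$ or $H_7$ component is a homogeneous set inducing $T_5$ or $P_7$. An $H_6$ component induces $P_7^-$, and its flocks form a *homogeneous pair*: no vertex outside their union is mixed on either of them.

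For the construction form we need the following notions from [1]. A backedge *passes over* a vertex or an interval if one end precedes it and the other follows it.

- A tournament is *paving* if it has a backedge graph whose components are monotone paths and in which no two consecutive vertices are adjacent.
- A vertex is *nice* if no arc incident with it has two witnesses.
- An arc $uv$ is a *bridge* if there is an ordering in which $uv$ is a backedge forming a component by itself, the backedges passing over $u$ form a matching, and so do those passing over $v$.
- To *substitute* a tournament for a vertex $v$, replace $v$ by a copy of that tournament. Each new vertex inherits the arcs between $v$ and the remaining vertices.
- The *$P_7^-$-join* at an arc $uv$ replaces $v$ by the upper flock and $u$ by the lower flock of one copy of $P_7^-$. Arcs to the remaining vertices are inherited in the same way.

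The "only if" part of the next theorem is [1, Theorem 2.1]. That the two operations preserve $\Delta$-freeness is [1, Theorem 3.8(c)].

**Theorem 7.** *A tournament $T$ is $\Delta$-free if and only if one of the following holds:*

*(a) $T$ is basic;*

*(b) $T$ is a $\Delta$-free paving tournament;*

*(c) $T$ arises from a smaller $\Delta$-free tournament by substituting a basic tournament for a nice vertex;*

*(d) $T$ arises from a smaller $\Delta$-free tournament by a $P_7^-$-join at a bridge.*

*Proof of "only if".* Order $T$ as in Theorem 1. Suppose first that all components are monotone paths. Exchanging two consecutive vertices joined by a backedge deletes that edge, creates no other, and keeps the paths monotone. Repeating this gives (b).

Otherwise let $X$ be the vertex set of an $H_5$, $H_6$ or $H_7$ component, and let $F$ be any flock of $X$. The backedges passing over $F$ have both ends outside $X$. They form a matching, since two with a common end would form $\Delta$ together with any two vertices of $F$.

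If $X=F$, delete all of $X$ except one vertex $v$. The cyclic triangles through $v$ now correspond to the backedges passing over $v$. So $v$ is nice, and (c) holds. If $X$ has two flocks, delete all of $X$ except the ends of one arc from the lower flock to the upper flock. This arc is now a bridge, and (d) holds.

*Proof of "if".* The tournament $T_5$ is regular and $\Delta$ is not. Every out-neighbourhood in $P_7$ is a cyclic triangle, so $P_7$, unlike $\Delta$, has no transitive subtournament on four vertices. Hence the basic tournaments are $\Delta$-free.

Now let $T$ arise from a $\Delta$-free tournament $J$ as in (c) or (d), and let $X$ be the new basic set. Suppose that $T$ contains a copy $K$ of $\Delta$, with centre $x$. Every arc of $K$ incident with $x$ has two witnesses in $K$. Since $K$ meets both $X$ and its complement, one such arc $e$ has exactly one end in $X$.

In case (c), $X$ is homogeneous, so both witnesses of $e$ lie outside $X$. This contradicts the niceness of the replaced vertex.

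In case (d), let $U$ and $L$ be the upper and lower flocks of $X$. Take an ordering of $J$ showing that $uv$ is a bridge. Let $A$, $M$ and $R$ be the sets of vertices before $v$, between $v$ and $u$, and after $u$. Then
$$A\Rightarrow X\Rightarrow R\qquad\text{and}\qquad U\Rightarrow M\Rightarrow L .$$
A witness $w$ of an arc from $a\in A$ to $X$ lies in $M\cup R$, so $wa$ is a backedge passing over $v$. Hence an arc from $A$ to $X$ has at most one witness. The same holds, symmetrically, for an arc from $X$ to $R$. So $e$ joins $X$ and $M$. Reversing all arcs and the ordering if necessary, we may assume that $e=tm$ with $t\in U$ and $m\in M$.

A witness of $tm$ is either the unique in-neighbour $t'$ of $t$ in $L$, or an out-neighbour of $m$ in $A$. By the matching condition at $v$, there is at most one of the latter. So $K$ contains $t'$ and a vertex $a\in A$.

The arc $a\to t$ has at most one witness, so $x\ne t$, and therefore $x=m$. Thus $mt'$ also has two witnesses in $K$, and the symmetric argument shows that $K$ contains a vertex $r\in R$. The vertices of $K$ are therefore $a,t,m,t',r$. Since $t'\to t$, replacing $t,t'$ by $v,u$ gives a copy of $\Delta$ in $J$, a contradiction. ∎

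## References

[1] S. Kim, T. LaGrange, M. Rundström, A. Sadhukhan and S. Spirkl, *The structure of Δ(1,2,2)-free tournaments*, arXiv:2511.03234 (2025).

[2] M. Rundström, S. Spirkl, D. Vitorino and Y. Xing, *Excluded subtournaments for matching tournaments*, arXiv:2611.36340 (2026).

[3] M. Pilipczuk, *Computing cutwidth and pathwidth of semi-complete digraphs via degree orderings*, arXiv:1210.5363 (2012).

[4] T. Davot, L. Isenmann, S. Roy and J. Thiebaut, *Degreewidth: a new parameter for solving problems on tournaments*, arXiv:2212.06007 (2022).

[5] S. Modak and S. Saurabh, *A deterministic 2-approximation for feedback vertex set in tournaments*, arXiv:2612.13172 (2026).

[6] F. Havet and S. Thomassé, *Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture*, J. Graph Theory 35 (2000), 244–256.
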